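# Crossover from non-universal to Landau exponents in the ground state of a finite-dimensional random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cusp $|h|^y$ in the field distribution gives the ground state of the infinite-range random-field Ising model the order-parameter exponent $1/y$. We determine what becomes of this exponent in a finite-range model with $n$ spins per lattice site, taking the volume to infinity before $n$. In every dimension $d\ge3$ we prove that the $1/y$ law holds, with true long-range order, in a window near the transition. For $d\ge5$ and every $y>0$ we also prove how it ends: spatial fluctuations convolve the cusp with a Gaussian. The resulting equation of state is explicit, and its exponent at the onset of order is $1/2$ *for every $y$, at zero temperature*.

Critical exponents are useful because they forget microscopic details. In a disordered magnet one such detail is the shape of the disorder distribution, and some fluctuation must average it away. At positive temperature this can be thermal noise. In a ground state the disorder has to do the averaging itself, and it is not obvious that it can.

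The random-field Ising model shows the difficulty clearly. Its infinite-range version has $\beta=1/2$ at continuous thermal transitions [1]. Duxbury and Meinke [2] found that its ground state has $\beta=1/y$ when the field density has a cusp $|h|^y$. They asked whether this survives in finite dimensions, and suggested that the disorder might renormalise to a Gaussian. Dobrin, Meinke and Duxbury [3] then obtained $\beta=1/2$ from a recursion on Cayley trees, and singled out higher dimensions and longer ranges as open cases. Simulations support universality in three dimensions [4]. The rigorous proofs of order on lattices [5–8] concern weak disorder, far from the region where the cusp matters.

We show that in a finite-dimensional, finite-range model *both exponents occur*, and we find the function that joins them. Several ingredients come from earlier work. Coupled random-field Curie–Weiss clusters were studied on chains in [9]. The special role of $d\ge5$ for the linear response is known from random-field surfaces [10], and Gaussian averaging of a nonlinearity is known from stochastic partial differential equations [11]. Our Peierls argument uses the joint reversal of spins and fields due to Ding and Zhuang [7] and the coarse graining of Fisher, Fröhlich and Spencer [12].

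Place an odd number $n$ of spins $S_{x,i}=\pm1$ at each $x\in\mathbb Z^d$, $d\ge3$, and let $m_x$ be their mean. The Hamiltonian is

$$
\mathcal H=-\frac{n(1+t)}2\sum_x m_x^2+\frac{n\kappa}2\sum_{\langle xx'\rangle}(m_x-m_{x'})^2-\sum_{x,i}(h_{x,i}+B)S_{x,i}, \tag{1}
$$

with $|t|\le1/2$ and $0<\kappa\le1/(4d)$. This is a finite-range ferromagnet with total exchange $1+t$ per spin. Setting $\kappa=0$ would give independent copies of the model of [2].

The fields are independent. Their density $P$ is even, nonincreasing in $|h|$ and continuous near the origin, where

$$
2P(h)=1-g|h|^y+o(|h|^y),\qquad g,y>0. \tag{2}
$$

We assume bounded support. This loses nothing, since fields with $|h|>3$ freeze their spins and can be redistributed over a bounded interval. The distribution of [2] and the stretched exponentials are included.

Let $e(t,B)$ be the infinite-volume ground-state energy per spin. It is concave in $B$ and independent of boundary conditions. The magnetisation $m(t,B)$ is the right derivative of $-e$ in $B$, so $m(t,0)$ is the *spontaneous* magnetisation. In these units the infinite-range result is

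$$
m(t,0)\sim\big[(1+y)t/g\big]^{1/y},\qquad t\downarrow0. \tag{3}
$$

We let $n\to\infty$, allowing $\kappa$, $t$, $B$ and a magnetisation scale $a$ to depend on $n$. Write $X\ll Y$ if $X\le n^{-c}Y$ for some $c>0$ and all large $n$. Put $\sigma=n^{-1/2}$ and $\xi=(\kappa/a^y)^{1/2}$, and assume

$$
\xi\gg1,\qquad \sigma\ll a^y,\qquad \sigma/\kappa\ll a\,\xi^{(d-4)/2}. \tag{4}
$$

Let $G=(-\Delta)^{-1}$ be the lattice Green function. For $d\ge5$ define

$$
s^2=\frac{\sigma^2}{\kappa^2}\|G-\kappa\mathbf 1_0\|_2^2=\frac1n\int_{[-\pi,\pi]^d}\Big(\frac1{2\kappa\sum_j(1-\cos k_j)}-1\Big)^2\frac{d^dk}{(2\pi)^d}, \tag{5}
$$

and assume $s/a\to w<\infty$. For $d=3,4$ set $w=0$. In all cases $a\ll1$ and $\sigma/\kappa\le Ca$.

Our main result is the following. *If $t/a^y\to\tau$ and $B=ba^{1+y}$ with $b\ge0$ fixed, then $m(t,B)/a\to M$, where $M$ is the largest root of*

$$
\tau M+b=\Psi(M),\qquad \Psi(\mu)=\frac g{1+y}\,\mathbb E\big[(\mu+wZ)|\mu+wZ|^y\big], \tag{6}
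$$

*and $Z$ is a standard Gaussian variable.*

The function $\Psi$ is odd, and $\Psi'(\mu)=g\mathbb E|\mu+wZ|^y$ increases strictly and without bound for $\mu>0$. So if $b>0$, or if $b=0$ and $\tau>\Psi'(0)$, there is exactly one positive root, and $\Psi'(M)>\tau$. Otherwise $M=0$.

Two choices of $a$ give the results announced above. First take $a=t^{1/y}$ with $\kappa$ fixed. Then $w=0$, and *the non-universal law (3) holds on the lattice* provided

$$
1\gg t\gg\max\big(n^{-1/2},\,n^{-2y/(4+y)}\big)\quad(d=3),\qquad 1\gg t\gg\max\big(n^{-1/2},\,n^{-y/2}\big)\quad(d\ge4).
$$

Next take $d\ge5$ and $a=s$. For $\kappa=\kappa_0n^{-\alpha}$ with $\alpha\ge0$, the conditions (4) become

$$
\frac{y-1}{2y}<\alpha<\frac y{2(y+1)} .
$$

This range is nonempty for every $y>0$, and includes fixed $\kappa$ when $y<1$. Integrating the series for $\mathbb E|\mu+Z|^y$ turns (6) into

$$
\tau M+b=\tau_cM\,{}_1F_1\Big(-\frac y2;\frac32;-\frac{M^2}2\Big),\qquad \tau_c=\frac{g\,2^{y/2}}{\sqrt\pi}\,\Gamma\Big(\frac{y+1}2\Big). \tag{7}
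$$

The right side is $\tau_c(M+yM^3/6+\cdots)$. At $b=0$, therefore,

$$
M\sim\Big[\frac{6(\tau-\tau_c)}{y\tau_c}\Big]^{1/2}\quad(\tau\downarrow\tau_c),\qquad M\sim\Big[\frac{(1+y)\tau}g\Big]^{1/y}\quad(\tau\to\infty). \tag{8}
$$

At $\tau=\tau_c$ we get $M\propto b^{1/3}$ for small $b$, in place of the infinite-range power $b^{1/(1+y)}$.

We now prove (6). Call an event *overwhelming* if it fails with probability $O(n^{-p})$ for every $p$. Write $X\prec Y$ if $|X|\le n^\epsilon Y$ is overwhelming for every $\epsilon>0$. Our probabilistic estimates use Markov's inequality with the Marcinkiewicz–Zygmund bound

$$
\Big\|\sum Y_i\Big\|_p\le C_p\Big(\sum\|Y_i\|_p^2\Big)^{1/2},\qquad p\ge2, \tag{9}
$$

for independent centred variables $Y_i$.

We first reduce each cluster to one variable. Let $F(h)=2\int_0^hP$ and $N(v)=F^{-1}(v)-v$. The function $N$ is odd, bounded and nondecreasing. By (2),

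$$
N'(v)=(g+o(1))|v|^y\quad(v\to0),\qquad N(v)\ge cv^{1+y}\quad(0\le v\le1). \tag{10}
$$

The numbers $F(-h_{x,i})$ are uniform on $[-1,1]$. Divide $[-1,1]$ into $n$ equal intervals, and for $m$ in the $j$th interval let $U_x(m)$ be the $j$th smallest of these numbers.

At fixed $m_x$ the up spins are those with the largest fields, as in [2]. The random-field energy per spin, interpolated linearly in $m_x$, therefore has slope $U_x+N(U_x)$. Between allowed values the total energy is concave in each $m_x$, because $2d\kappa\le1+t$. We may thus minimise over all $m_x\in[-1,1]$.

Given the median $U_x(0)$, the order statistics on either side are rescaled Beta variables. Their means and central moments give

$$
U_x(m)=m+(1-|m|)U_x(0)+D_x(m)+O(1/n),\qquad \|D_x(m)\|_p\le C_p\sigma|m|^{1/2}. \tag{11}
$$

Conditionally on all the medians, the step functions $D_x$ are independent and centred, and obey this moment bound. Also $U_x(0)/\sigma$ converges to $Z$ with all moments. Let $\zeta_x$ be $-U_x(0)$ truncated to $[-a^y,a^y]$. By (4), it is overwhelming that the truncation has no effect.

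Next we subtract the linear response to $\zeta$, using a kernel of finite range. Fix a smooth even function $\chi$ that equals $1$ for $|x|\le1/2$ and $0$ for $|x|\ge1$. Put $G_r(x)=\chi(x/r)G(x)$ and define $\rho_r$ by $-\Delta G_r=\mathbf 1_0-\rho_r$. The standard bounds $G\le C|x|^{2-d}$ and $|\nabla G|\le C|x|^{1-d}$ [13] give

$$
\sum\rho_r=1,\quad |\rho_r|\le Cr^{-d},\quad \|G_r\|_1\le Cr^2,\quad \|\nabla G_r\|_1\le Cr,\quad \|\nabla G_r\|_2\le C. \tag{12}
$$

Set $\ell=\xi n^{-2\eta}$ and $L=\xi n^{-\eta}$. By (4) we can take $\eta>0$ so small that $\ell\gg1$, $L^{d/2}\ge\xi$ and $\sigma\ell^{-d/2}\ll a^{1+y}$. We also use $\delta=n^{-\eta_1}$ and $A=n^{\eta_2}$, choosing $\eta_1$ small in terms of $\eta$ and then $\eta_2$ small in terms of $\eta_1$. Then $\delta_*=A^{C_0}\delta\ll1$, where $C_0$ is a constant exceeding every power of $A$ that occurs below.

Write

$$
m_x=\phi_x+a\psi_x,\qquad \phi=\kappa^{-1}G_\ell*\zeta .
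$$

The truncation ensures $|\phi_x|\le C(\ell/\xi)^2\ll1$. Hence every $|\psi_x|\le A$ is admissible, meaning that $|m_x|\le1$. Summing by parts, $\mathcal H/(na^{2+y})$ equals, up to a term independent of $\psi$,

$$
\frac{\xi^2}2\sum_{\langle xx'\rangle}(\nabla\psi)^2+\sum_x\int_0^{\psi_x}f_x(\mu)\,d\mu . \tag{13}
$$

Here, with $m=\phi_x+a\mu$,

$$
a^{1+y}f_x(\mu)=U_x(m)+N(U_x(m))-(1+t)m-B+\zeta_x-(\rho_\ell*\zeta)_x .
$$

We call $r_x(\mu)=a^{-1-y}D_x(m)$ the rough part of $f_x$. Both are set to zero for inadmissible $\mu$. When $B=0$, we have $f_x(-\mu;-h)=-f_x(\mu;h)$.

The Gaussian in (6) comes from $X_x=(\phi_x-\zeta_x)/a$. This is a linear combination of the independent variables $\zeta/\sigma$, with coefficient norm $(\sigma/\kappa a)\|G_\ell-\kappa\mathbf 1_0\|_2$. The norm tends to $w$. For $d\ge5$ this holds because $G_\ell\to G$ in $\ell^2$. For $d\le4$ it follows from (4) and $\|G_\ell\|_2\le C\xi^{(4-d)/2}\log\xi$.

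Coupling each $\zeta_x/\sigma$ in $L^2$ to a Gaussian shows that $X_x\to wZ$ in law. By (9), all moments of $X_x$ and $\phi_x/a$ are bounded.

For $|\mu|\le A$ define $V_n$ by $V_n(0)=0$ and

$$
V_n'(\mu)=a^{-1-y}\,\mathbb E\,N\big(a(\mu+X_0)\big)-ta^{-y}\mu-b .
$$

By (10), $V_n''=(g+o(1))\mathbb E|\mu+X_0|^y-ta^{-y}$ uniformly. Hence $V_n''\ge1$ outside a fixed interval, and $V_n$ converges in $C^2$ on compact sets to the function $V$ with $V'=\Psi-\tau\mu-b$ and $V(0)=0$. Let $M_n\ge0$ minimise $V_n$, and put $\hat V=V_n-V_n(M_n)$.

The force $f$ need not be close to $V_n'$ at individual sites. We show instead that the difference is essentially the divergence of a small flux. We use the barriers

$$
\Phi_x=k+\sqrt A\sum_{j=1}^d\cosh\big[(x_j-x_j^0)(\log n)^2/\xi\big],\qquad k=0,1,\dots,\lfloor\log n\rfloor,
$$

and the shifted rough parts $\tilde r_x(\mu)=r_x(\Phi_x+\mu)$. Convolutions act on $x$ at fixed $\mu$, and $\nabla$ refers to any bond at $x$. *For given $x$, $x^0$ and $k$, the following estimates are overwhelming:*

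$$
|\rho_L*f(\mu)-V_n'(\mu)|\le\delta,\qquad |\nabla G_L*f(\mu)|\le\delta\xi\qquad\text{for all }|\mu|\le A; \tag{14}
$$

$$
f_x(\mu)-r_x(\mu)\ge A^{y/4}\mu\qquad\text{for all admissible }\mu\ge\sqrt A; \tag{15}
$$

$$
|\rho_L*\tilde r(\mu)|+\xi^{-1}|\nabla G_L*\tilde r(\mu)|\le\delta(\Phi_x+\mu)^{1/2}\qquad\text{for all }\mu\ge0. \tag{16}
$$

The mirror images of (15) and (16), for negative arguments, hold in the same way.

To prove them, use (11) to write, for $|\mu|\le A$,

$$
f_x=r_x+\Big[a^{-1-y}N\big(a(\mu+X_x)\big)-ta^{-y}(\mu+\phi_x/a)-b\Big]+\text{remainder}.
$$

The remainder has four contributions: $\zeta_x|m|$, the $O(1/n)$ term, $\rho_\ell*\zeta$, and $N(U_x)-N(m-\zeta_x)$. After division by $a^{1+y}$ they are respectively

$$
\prec A\sigma/a^y,\qquad \prec\sigma^2/a^{1+y},\qquad \prec\sigma\ell^{-d/2}/a^{1+y},\qquad \prec A^{y+1/2}\sigma/\sqrt a .
$$

Each bound is $\ll\delta$, so by (12) the remainder is harmless in (14).

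The bracket has mean $V_n'(\mu)$, size $\prec A^{1+y}$ and dependence range $2\ell$. Split the sites into residue classes modulo $\lceil2\ell\rceil+1$ and apply (9) in each class. The $\rho_L$-average of the bracket then differs from its mean by $\prec A^{1+y}(\ell/L)^{d/2}\ll\delta$. Its flux is $\prec LA^{1+y}\ll\delta\xi$.

For the rough part, condition on the medians and put $\omega=\sigma a^{-1/2-y}$. By (4),

$$
(\omega/\xi)^2=(\sigma/a^y)(\sigma/\kappa a)\ll1 .
$$

Now (9), (11) and (12) give $\rho_L*r\prec\sqrt A\,\omega/\xi$ and $\nabla G_L*r\prec\sqrt A\,\omega$. This proves (14). The same argument proves (16), because $\Phi$ changes by a bounded factor over distance $L$. The bounds are uniform in $\mu$ by a union bound: the sums of rough parts take polynomially many values, and the bracket has a polynomial Lipschitz constant.

Finally, $U_x(m)-m\prec a$ uniformly in $m$, and $\phi_x\prec a$. So $U_x\ge a\mu/2$ when $\mu\ge\sqrt A$. By (10), $N(U_x)$ contributes at least $c\mu^{1+y}$ to $f_x-r_x$, and the other terms are $O(\mu)$. This proves (15).

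These estimates enter the energy through an exact identity. Any family $q_x(\mu)$ satisfies $q=\rho_L*q-\Delta G_L*q$. Summation by parts then gives, for finitely supported $u$,

$$
\sum_x\int_0^{u_x}q_x\,d\mu=\sum_x\int_0^{u_x}(\rho_L*q)_x\,d\mu+\sum_{\langle xx'\rangle}\int_{u_x}^{u_{x'}}\big[(G_L*q)_{x'}-(G_L*q)_x\big]d\mu . \tag{17}
$$

It also applies to the difference between two profiles that agree outside a finite set.

Tile the lattice with cubic *cells* $z$ of side $R=\lceil\lambda\xi\rceil$, where $\lambda$ is a large constant fixed later. Apply (17) to (13), with $q=f$. Let $\mathcal E_z(\psi;h)$ be the sum of the resulting terms in cell $z$, divided by $R^d$, minus $V_n(M_n)$. Bonds between cells are shared equally. With the same convention, define

$$
\bar{\mathcal E}_z(\psi)=R^{-d}\Big[\frac{\xi^2}2\sum(\nabla\psi)^2+\sum_{x\in z}\hat V(\psi_x)\Big]\ge0 .
$$

The energy $\mathcal E_z$ involves only the fields in $z$ and its neighbours, where neighbours include diagonal ones. For admissible $\psi$ it is bounded by a fixed power $K$ of $n$, which we enlarge when convenient.

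Call $z$ *good* if (14)–(16) and their mirror images hold for all $x,x^0$ within distance $5R$ of $z$ and all $k$. We require this for the given fields and for all fields obtained by reversing $h$ in any set of cells. Otherwise $z$ is *bad*. Goodness is overwhelming, has finite dependence range in units of cells, and is unchanged by such reversals. If $z$ or a neighbour is good, (14) gives

$$
|\mathcal E_z-\bar{\mathcal E}_z|\le CA\delta\,(1+\bar{\mathcal E}_z)\qquad\text{when }|\psi|\le A\text{ on }z\text{ and the adjacent sites}. \tag{18}
$$

Now let $\psi$ be a ground state in a box $\Omega$ made of cells, with $\psi=M_n$ outside. We show that *if $z$ is good, then whatever the fields elsewhere, $|\psi|\le A$ within distance $3R$ of $z$, and $\bar{\mathcal E}\le A^C$ on $z$ and its neighbours.*

Let $\Phi\ge M_n$ be any function on a cube, with $\psi\le\Phi$ on the outer layer of the cube. Put $u=(\psi-\Phi)_+$ in the cube and $u=0$ outside. The profile $\psi-u$ is admissible and obeys the boundary condition. On each bond of the cube,

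$$
(\nabla\psi)^2-(\nabla(\psi-u))^2\ge(\nabla u)^2+2\nabla u\,\nabla\Phi .
$$

Minimality of $\psi$ therefore gives

$$
\frac{\xi^2}2\sum(\nabla u)^2-\xi^2\sum_xu_x\Delta\Phi_x+\sum_x\int_{\Phi_x}^{\Phi_x+u_x}f_x\,d\mu\le0 . \tag{19}
$$

First take the barrier above on the cube $|x-x^0|_\infty\le\xi$. On the outer layer it exceeds $2/a$, and hence $\psi$. It also satisfies $\xi^2\Delta\Phi\le2(\log n)^4\Phi$. By (15), the second term of (19) and the contribution of $f-r$ together are at least $2\sum u_x\psi_x$.

We bound the contribution of $r$ by (17) with $q=\tilde r$, and then (16). The site terms are at most $\delta\sum u_x\psi_x^{1/2}\le\sum u_x\psi_x$. If $x$ is the endpoint of a bond with the larger value of $u$, that bond gives at most

$$
\delta\xi|\nabla u|\psi_x^{1/2}\le\tfrac12\xi^2(\nabla u)^2+\tfrac12\delta^2\psi_x ,
$$

and it gives nothing if $u_x=0$. Hence

$$
\sum_xu_x\psi_x\le d\,\delta^2\,Y_k,\qquad Y_k=\sum_{x:\,u_x>0}\psi_x .
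$$

The sites counted in $Y_{k+1}$ have $u_x>1$ at level $k$, so $Y_{k+1}\le d\delta^2Y_k$. This is De Giorgi's iteration. Since $Y_0\le K$, we have $Y_k<1$ at $k=\lfloor\log n\rfloor$, which forces $u=0$. Thus $\psi_{x^0}\le\log n+d\sqrt A\le A$. The mirror argument gives $\psi_{x^0}\ge-A$.

For the energy bound, take a $\Phi$ that equals $M_n$ on the cell in question and its adjacent sites, and rises smoothly to $A$ within distance $R/2$. Then $|\nabla\Phi|\le CA/\xi$ and $|\Delta\Phi|\le CA/\xi^2$. Apply (17) to the difference between $\Phi+u$ and $\Phi$, and use (14). Inequality (19) becomes

$$
\tfrac12\xi^2\sum(\nabla u)^2\le A^CR^d+\delta\xi\sum\big(|\nabla u|+2|\nabla\Phi|\big),
$$

with sums over the cube. So $\xi^2\sum(\nabla u)^2\le A^CR^d$. This controls the gradient of $(\psi-M_n)_+$ on the cell. The mirror argument controls $(\psi-M_n)_-$, and the claim follows.

We can now treat $b>0$. By (18), the ground state has $\mathcal E_z\ge-\delta_*$ on good cells, while the trial profile $\psi\equiv M_n$ has $\mathcal E_z\le\delta_*$. Bad cells contribute $o(1)$ per cell in expectation. Letting $\Omega$ grow gives

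$$
e(t,ba^{1+y})=e_0+a^{2+y}\big(\min V+o(1)\big).
$$

Here $e_0$ is the mean energy per spin of the profile $\phi$. It does not depend on $b$, because $\mathbb E\phi=0$.

For $b>0$, $\min V$ is differentiable in $b$ with derivative $-M$. Derivatives of convergent concave functions converge wherever the limit is differentiable, so (6) follows. Since $0\le m(t,0)\le m(t,B)$, letting $b\downarrow0$ also gives $\limsup m(t,0)/a\le M$ at $b=0$.

It remains to prove long-range order when $B=0$ and $M>0$. For large $n$, $\hat V$ is then even, decreasing on $[0,M_n]$ and increasing on $[M_n,A]$. Moreover $M_n\to M$ and $\hat V(\mu)\ge c(|\mu|-M_n)^2$. Define

$$
E^*(h)=\min_\psi\sum_z\mathcal E_z(\psi;h),
$$

where the sum runs over the cells of $\Omega$ and their neighbours. Fix a small $\varepsilon>0$. Call one of these cells *active* if it is bad or if the ground state has $\bar{\mathcal E}_z>\varepsilon$. All other cells of the lattice are inactive.

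On an inactive cell, the Poincaré inequality puts the mean of $\psi$ within $C\lambda\sqrt\varepsilon$ of $\pm M_n$. This defines the *sign* of the cell. Inactive cells that share a face have equal signs, by the same inequality on their union. By the Sobolev–Poincaré inequality, the fraction of sites of the cell where $\psi$ has the opposite sign is at most $C(\lambda^2\varepsilon)^{d/(d-2)}$. We take $\varepsilon$ so small, given $\lambda$, that this fraction is below $\varepsilon/\lambda$.

Call a cell *correct* if it and all its neighbours are inactive. A *contour* is a connected component of the incorrect cells. We use two standard facts about such contours [14]. For each component of the complement of a contour, the cells on both sides of its boundary have one common sign. If a given cell $z_0$ is not correct with sign $+$, then some contour $\gamma$ with exterior sign $+$ contains or surrounds it.

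Suppose there is such a $\gamma$, consisting of $\nu$ cells. At least $3^{-d}\nu$ of them are active. Let $I\subset\Omega$ be the union of the components of its complement that have sign $-$, and let $h^I$ be $h$ reversed on $I$.

Choose a cutoff $0\le\theta\le1$ that equals $1$ within distance $2$ of the complement of $\gamma$, vanishes beyond distance $R/2$, and has $|\nabla\theta|\le C/R$. Define

$$
\psi'=-\psi\ \text{ on }I,\qquad \psi'=M_n+\theta W\ \text{ on }\gamma,\qquad \psi'=\psi\ \text{ elsewhere}.
$$

Here $W=\pm\psi-M_n$ according to the sign of the cell. This makes sense because $\theta$ vanishes on active cells and their adjacent sites. The profile $\psi'$ obeys the boundary condition. It is admissible for $h^I$, since $|\psi'|\le A$ on $\gamma$ and its neighbours.

Compare $\mathcal E_z(\psi';h^I)$ with $\mathcal E_z(\psi;h)$. Away from $\gamma$ and its neighbours they are equal, by the reversal symmetry. On the neighbours, $\bar{\mathcal E}_z$ is unchanged, so by (18) they differ by at most $\delta_*$. On a good active cell of $\gamma$ we have $\bar{\mathcal E}_z(\psi')=0$, and the energy drops by at least $3\varepsilon/4$. A bad cell costs at most $2K$.

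On an inactive cell of $\gamma$,

$$
\xi^2(\nabla\psi')^2\le(1+\lambda^{-1})\xi^2(\nabla\psi)^2+C\lambda^{-1}W^2 .
$$

At sites where $\psi$ has the sign of the cell, $\hat V(\psi')\le\hat V(\psi)$ and $W^2\le C\hat V(\psi)$. At the remaining sites both inequalities hold up to an additive constant. So $\bar{\mathcal E}_z$ rises by at most $C\varepsilon/\lambda$, with $C$ independent of $\lambda$ and $\varepsilon$. Fixing $\lambda$ large, we obtain

$$
E^*(h^I)-E^*(h)\le-\tfrac12\,3^{-d}\varepsilon\nu+3K\,\#\{\text{bad cells in }\gamma\}. \tag{20}
$$

We show that, overwhelmingly, no contour around $z_0$ satisfies (20). From here on, lengths are measured in cells. Reversing the fields in one cell $z$ changes $E^*$ by at most $c_z$, where $c_z=\delta_*$ if $z$ is good and $c_z=K$ otherwise. For a good cell, use the old ground state as a trial profile and apply (18) and the bound $\bar{\mathcal E}\le A^C$. For a bad cell, replace the ground state by $M_n$ near $z$.

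First we count bad cells. Let $\Lambda=2^{k_0}$ be the least power of two above $(K/\delta_*)^8$. *Overwhelmingly, for every connected set $\gamma$ of $\nu$ cells containing or surrounding $z_0$, the dyadic cubes of side $\Lambda$ that meet $\gamma$ contain at most $\nu/\Lambda$ bad cells.*

For $\nu<\Lambda$ it suffices that no cell within $3\Lambda$ of $z_0$ is bad. For $\nu\ge\Lambda$, put $j=\lceil\nu/\Lambda\rceil$. The cubes form a connected family of at most $Cj$ members, within $Cj$ cubes of $z_0$, and there are at most $e^{Cj}$ such families. Let $p$ be the probability that a cell is bad. By finite-range dependence, a given family contains $j$ bad cells with probability at most $(C\Lambda^dp^{1/C})^j$. Summing over $\nu$ proves the claim, since $p$ is smaller than every power of $1/n$.

Next we coarse grain $I$ as in [12]. Let $I_k$ be the union of the dyadic cubes of side $2^k$ that are more than half filled by $I$, so that $I_0=I$. The boundary of $I$ has at most $2d\nu$ faces, all on $\gamma$. The isoperimetric inequality in one cube, and in two adjacent cubes, gives

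$$
|I_k\triangle I_{k+1}|\le C2^k\nu,\qquad \#\{\text{faces of side }2^k\text{ of }I_k\}\le\nu_k:=C\nu2^{-k(d-1)} .
$$

In particular, $I_k$ is empty once $\nu_k<1$.

Each face of $I_k$ lies on a cube that meets $\gamma$. List the faces in the order in which a walk around a spanning tree of $\gamma$ reaches these cubes. Starting from $z_0$, the displacements along this list total at most $C\nu2^{-k}$, in units of $2^k$. Counting such lists shows that, for given $\nu$, there are at most $\exp[C(k+1)\nu_k]$ possible sets $I_k$.

On the event just established,

$$
\sum_{z\in I_k\triangle I_{k+1}}c_z^2\le C\delta_*^2\,2^{5k/4}\nu . \tag{21}
$$

For $k<k_0$, the symmetric difference lies in the $\Lambda$-cubes that meet $\gamma$, so the bad cells contribute at most $K^2\nu/\Lambda$. For $k\ge k_0$, use $c_z^2\le K^2\le\delta_*^22^{k/4}$.

Now condition on the fields up to one overall sign per cell. These signs are independent and uniform, and the numbers $c_z$ do not depend on them. Given also the signs outside $I_k\triangle I_{k+1}$, the difference $E^*(h^{I_k})-E^*(h^{I_{k+1}})$ is symmetric. It changes by at most $2c_z$ when the sign of $z$ is reversed. The bounded-differences inequality [15] and (21) show that, for any fixed $c_1>0$, its modulus exceeds $c_1\varepsilon\nu2^{-k/16}$ with probability at most

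$$
2\exp\big(-c\,\varepsilon^2\nu\,2^{-11k/8}/\delta_*^2\big).
$$

Since $d\ge3$ and $\delta_*\ll1$, this exponent dominates the entropy $C(k+1)\nu_k$ of the pairs $(I_k,I_{k+1})$. Also $\nu2^{-11k/8}\ge c\nu^{5/16}$ whenever $\nu_k\ge1$. The union bound over all pairs, all $k$ and all $\nu$ is therefore smaller than every power of $1/n$.

Summing the increments over $k$, with $c_1$ small, gives

$$
|E^*(h^I)-E^*(h)|\le\tfrac14\,3^{-d}\varepsilon\nu
$$

simultaneously for all $\gamma$ and $I$. Since $K/\Lambda\ll1$, this contradicts (20).

Thus, overwhelmingly and uniformly in $\Omega$ and $z_0$, the cell $z_0$ is correct with sign $+$. As $|\psi|\le2/a$ always and $\mathbb E\phi=0$, the mean magnetisation of $\Omega$ is at least $a\,(M_n-C\lambda\sqrt\varepsilon-o(1))$. By concavity, its limit points as $\Omega$ grows cannot exceed the right derivative $m(t,0)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\liminf m(t,0)/a\ge M$. This completes the proof of (6).

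We have shown that the exponent $1/y$ of Duxbury and Meinke describes a real regime of a finite-range magnet in every dimension $d\ge3$. For $d\ge5$ that regime ends at $t$ of order $s^y$. There the cusp is convolved with a Gaussian of width $s$, which gives a precise form to the renormalisation suggested in [2]. The disorder in surrounding clusters does the smoothing that temperature does in the infinite-range model. A trace of non-universality remains in the crossover function (7) and in the scale $s^y$, which for fixed $\kappa$ and $y<1$ is proportional to $n^{-y/2}$.

The exponents in (8) are those of the limiting equation of state. We have not determined the exponents at fixed $n$ arbitrarily close to the transition, where for $d<6$ they are expected to be non-classical. Order is proved for $\tau>\tau_c$, but for $\tau\le\tau_c$ we prove only $m(t,0)=o(s)$, not exact vanishing. For $y\ge1$, Eq. (7) requires the coupling between clusters to decrease with $n$. The end of the $1/y$ regime in $d=3,4$, where the integral (5) diverges, is not covered.

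---

[1] T. Schneider and E. Pytte, Phys. Rev. B **15**, 1519 (1977); A. Aharony, Phys. Rev. B **18**, 3318 (1978).

[2] P. M. Duxbury and J. H. Meinke, Phys. Rev. E **64**, 036112 (2001); cond-mat/0012042.

[3] R. Dobrin, J. H. Meinke and P. M. Duxbury, *Random-field Ising model on complete graphs and trees*, cond-mat/0203194.

[4] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

[5] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

[6] C. Külske, *The continuous spin random field model: ferromagnetic ordering in $d\ge3$*, math-ph/9806010.

[7] J. Ding and Z. Zhuang, *Long range order for random field Ising and Potts models*, arXiv:2110.04531.

[8] J. Ding, Y. Liu and A. Xia, *Long range order for three-dimensional random field Ising model throughout the entire low temperature regime*, Invent. Math. (2024).

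[9] S. H. Hassani, N. Macris and R. Urbanke, *Chains of mean field models*, arXiv:1105.0807.

[10] P. Dario, M. Harel and R. Peled, *Random-field random surfaces*, arXiv:2101.02199.

[11] M. Hairer and J. Quastel, Forum Math. Pi **6**, e3 (2018); M. Furlan and M. Gubinelli, arXiv:1708.03118.

[12] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[13] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Ch. 4.

[14] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Ch. 7; Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[15] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge, 1989), p. 148. A function of independent variables with coordinate oscillations $l_i$ deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/\sum l_i^2)$.
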